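\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\bp}{\bar\phi}
\DeclareMathOperator{\erfc}{erfc}

\title{Adiabatic trapping and the massless electron limit\\ in a collisionless plasma slab}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Models of ion motion in a plasma replace the electrons by a relation between their density and the electric potential. Usually this is the Boltzmann relation, whose derivations rely on collisions. In 1967 Gurevich predicted that without collisions, trapping of electrons in a slowly varying potential well leads to a different relation. In this paper we derive this relation from the self-consistent two-species Vlasov equations in a one-dimensional slab between two emitting walls. We prove that, as the mass ratio $\eps^2$ tends to zero, the distribution functions and the field converge uniformly on the time scale of the ions. The error is $O(\eps^{2/3})$, and it has the optimal order $O(\eps)$ if the well is present at all times. The depth of the well and the strength of the coupling are arbitrary, and no spectral stability is assumed.
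\end{abstract}

\tableofcontents

\section{Introduction}

Electrons in a plasma move much faster than ions. The ratio of the two time scales is $\eps=\sqrt{m_e/m_i}$, and the limit $\eps\to0$ is called the \emph{massless electron limit}. One expects that in this limit the electron density becomes a function of the potential $\phi$, so that only a kinetic equation for the ions remains. The standard choice of this function is the Boltzmann relation $\rho=n_0e^\phi$. It gives the Vlasov--Poisson system with massless electrons, see the review \cite{GI} and the references there.

Derivations of the Boltzmann relation use collisions. Bardos, Golse, Nguyen and Sentis \cite{BGNS} obtained it for collisional electrons, assuming that sufficiently regular solutions exist. Flynn and Guo \cite{FG} justified the limit for the Vlasov--Poisson--Landau system. Herda \cite{He} studied it for magnetized electrons with Fokker--Planck collisions.

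For a collisionless plasma the prediction of physicists is different. When a potential well slowly deepens, it captures the slowest of the electrons that fly through it. Gurevich \cite{Gu} found that the captured electrons form a plateau in the distribution function, and that the density equals
\begin{equation}\label{e:gurevich}
N(\phi)=n_0\Big(e^{\phi}\erfc\sqrt\phi+2\sqrt{\phi/\pi}\Big)
=n_0\Big(1+\phi-\frac{4}{3\sqrt\pi}\,\phi^{3/2}+\dots\Big),\qquad \phi\ge0.
\end{equation}
This is now a textbook formula \cite[\S36]{LP}. The term $\phi^{3/2}$ changes the nonlinearity in the equations of ion acoustic waves \cite{Sch}. For the related theory of trapping by waves see \cite{DY} and the references there.

The argument for \eqref{e:gurevich} treats the potential as a given slowly varying function. In this setting passage from free to trapped motion is well understood \cite{CET,Ne}. In a plasma, however, the potential is created by the electrons themselves and may oscillate on their own time scale. To our knowledge, the problem of deriving \eqref{e:gurevich} from the self-consistent equations has remained open. The closest mathematical results concern stationary solutions of the Vlasov--Poisson system with boundaries. Relative entropy for injection boundary conditions is studied in \cite{BD}, and stability of inhomogeneous equilibria is proved in \cite{Ba,Ki,STZ}. In these works the equilibrium does not change with time, so no particles have to be carried from passing to trapped orbits.

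Here we solve this problem for a plasma slab between two walls that emit electrons. The ions may be mobile, and there may also be a prescribed background charge. We prove that the two-species system converges to the ion system with the density \eqref{e:gurevich}, as long as the potential of the limit system is a well. In particular, we can start from an exact Maxwellian with zero field and follow the birth and growth of a well of any depth. Then the Boltzmann relation fails in the limit. The result is one-dimensional and concerns well-prepared data. We do not treat the infinite line, or potentials that change sign.

Section~\ref{s:informal} is an informal account of adiabatic trapping and of our results. Precise statements are given in Section~\ref{s:results}, and Section~\ref{s:scheme} explains the ideas of the proof. The remaining sections contain the proofs; they are outlined in Section~\ref{s:plan}.

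\section{Massless electrons and adiabatic trapping}\label{s:informal}

\subsection{Trapping in a given potential}
Consider electrons on the segment $I=[-1,1]$ in a potential $\phi(x,t)\ge0$ that vanishes at the walls $x=\pm1$. Their distribution function satisfies
\[
\eps\,\partial_tf+v\,\partial_xf+\partial_x\phi\,\partial_vf=0 .
\]
The walls emit electrons with distribution $F(v^2/2)$ and absorb all electrons that reach them. Let $H=v^2/2-\phi$ be the energy. For frozen $t$ the curve $H=0$ separates \emph{passing} orbits ($H>0$) from \emph{trapped} orbits ($H<0$).

A passing electron crosses the slab so quickly that its energy hardly changes. Hence $f\approx F(H)$ for $H>0$. An electron can become trapped only if it was emitted with almost zero energy. Hence $f\approx F(0)$ in the part of the trapped region that was filled from the walls. If the well grows from zero, this is the whole trapped region. We obtain $f\approx F(H_+)$, where $H_+=\max(H,0)$. For a Maxwellian $F$, integration over $v$ gives \eqref{e:gurevich}.

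\subsection{Self-consistent field (our case)}
Now let the field be produced by the particles. Suppose that it has a small rapidly oscillating part. Then some electrons with positive initial energy are captured. They carry values $f<F(0)$, and so they form \emph{holes} in the plateau. The holes move with the trapped electrons and produce a new oscillating field, which captures further holes. This goes on for $\sim1/\eps$ periods of the electron motion, so a small amplification per period would destroy the plateau. One also cannot expect the oscillations to decay, since there are undamped nonlinear waves supported by trapped particles \cite{BGK}.

Our assumptions are, roughly, as follows.
\begin{itemize}
\item The emitted distribution is a strictly decreasing function of the energy.
\item At each time the potential of the limit system is either zero or a well with nonzero slope at the walls.
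\item The initial data are close to those of the limit system.
\end{itemize}
Under these assumptions we prove the following.
\begin{itemize}
\item The distribution $F(H_+)$ approximates the electron distribution uniformly in the phase space, including the border $H=0$.
\item The accuracy is $O(\eps^{2/3})$ in general, and $O(\eps)$ if the well never disappears.
\item A perturbation of the initial data of size $\sigma$ adds $O(\sigma)$ to the error, uniformly in $\eps$.
\end{itemize}

\section{Statement of results}\label{s:results}

\subsection{Our setting}
Let $f(x,v,t)$ and $g(x,w,t)$ be the distribution functions of electrons and ions, where $x\in I$ and $v,w\in\R$. Denote by $\rho_f=\int f\,dv$ and $j_f=\int vf\,dv$ the density and the flux, and define $\rho_g$, $j_g$ in the same way. Let $\cE(x,t)$ be the force acting on an electron. Let $b(x,t)$ be a given background charge, and put $\beta=\int_0^xb\,dx'$. On the time scale of the ions the equations are
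\begin{equation}\label{e:system}
\begin{aligned}
&\eps\,\partial_tf+v\,\partial_xf+\cE\,\partial_vf=0, &\qquad
&\partial_tg+w\,\partial_xg-\cE\,\partial_wg=0,\\
&\partial_x\cE=\rho_f-\rho_g-b, &
&\eps\,\partial_t(\cE+\beta)=-j_f+\eps j_g ,
\end{aligned}
\end{equation}
with the boundary conditions
\begin{equation}\label{e:bc}
f=F(v^2/2),\qquad g=0\qquad\text{at } x=\pm1\text{ for incoming velocities.}
\end{equation}
The last equation in \eqref{e:system} is Amp\`ere's law with zero total current: no external circuit connects the walls. It implies that the Poisson equation holds for all $t$ if it holds at $t=0$. We assume that
\begin{itemize}
\item $b$ is Lipschitz in $(x,t)$ (the case $b=0$ is allowed);
\item $F\in C^1[0,\infty)$, $F(\infty)=0$, and $0<-F'(h)\le K(1+h)^{-3}$ for some $K$.
\end{itemize}
By a \emph{solution} we mean a triple $(f,g,\cE)$ in which $\cE$ is Lipschitz in $(x,t)$ and satisfies the field equations almost everywhere, while $f$ and $g$ are constant along characteristics and take the prescribed initial and boundary values.

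\subsection{Limit system}
Put
\[
N(\phi)=\int_\R F\big((v^2/2-\phi)_+\big)\,dv,\qquad n_0=N(0).
\]
The derivative
\begin{equation}\label{e:Nprime}
N'(\phi)=\int_{v^2/2>\phi}|F'(v^2/2-\phi)|\,dv
\end{equation}
is positive and bounded. For the Maxwellian $F(h)=n_0(2\pi)^{-1/2}e^{-h}$ and $\phi\ge0$, the function $N$ is given by \eqref{e:gurevich}. The \emph{limit system} is
\begin{equation}\label{e:limit}
\partial_t\bar g+w\,\partial_x\bar g-\partial_x\bp\,\partial_w\bar g=0,\qquad
\partial_x^2\bp=N(\bp)-\rho_{\bar g}-b,\qquad \bp(\pm1,t)=0,
\end{equation}
with $\bar g=0$ for incoming velocities. We call its solution on $[0,T]$ \emph{regular} if $\bar g\ge0$ is Lipschitz and has compact support. Then $t\mapsto\bp(\cdot,t)$ is a Lipschitz map into $C^2(I)$, see \eqref{e:elliptic}. Given such a solution, denote
\[
H=v^2/2-\bp(x,t),\qquad \bar f=F(H_+).
\]

\subsection{Condition $W$}
We call a function $\Phi\in C^2(I)$ with $\Phi(\pm1)=0$ a \emph{well} if $\Phi>0$ on $(-1,1)$ and $\Phi'(\pm1)\ne0$. A well may have any number of critical points, degenerate or not.

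\medskip\noindent\textbf{Condition $W$.} For each $t\in[0,T]$ the function $\bp(\cdot,t)$ is either a well or identically zero.

\begin{proposition}\label{p:limit}
Let $\bar g_0\ge0$ be a Lipschitz function on $\R^2$ with compact support contained in $I\times\R$.

a) If $b\ge n_0$, then for every $T$ the limit system has a regular solution on $[0,T]$ with initial value $\bar g_0$, and condition $W$ holds.

b) For any $b$, if the initial potential is a well, then a regular solution exists and satisfies condition $W$ up to the first positive time at which the potential ceases to be a well.
\end{proposition}

This is proved in Appendix~\ref{a:existence}. Part b) applies to a pure two-species plasma, $b=0$. For example, for any $a>0$ the function $\Phi=a(1-x^2)+\frac18(n_0+2a)(1-x^2)^2$ is the initial potential produced by the ion density $N(\Phi)-\Phi''$. This density is nonnegative and vanishes at the walls.

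\subsection{Main results}
Fix a regular solution of \eqref{e:limit} on $[0,T]$ and a number $R_0$. We say that initial data for \eqref{e:system} are \emph{$\sigma$-close} to this solution if they satisfy the Poisson equation and
\begin{itemize}
\item $f(0)=F(e_0)$, where $e_0(x,v)\ge0$ is measurable and $|e_0-H_+|\le\sigma$ at $t=0$;
\item $g(0)\ge0$ vanishes for $|w|>R_0$, and $|g(0)-\bar g(0)|\le\sigma$;
\item $|\cE(0)-\partial_x\bp(0)|\le\sigma$.
\end{itemize}
For large $R_0$ the data $(\bar f,\bar g,\partial_x\bp)|_{t=0}$ are $0$-close.

\begin{theorem}\label{t:main}
Suppose that condition $W$ holds. Then there exist $C,\eps_0>0$ such that for any $\eps\in(0,\eps_0]$, any $\sigma\in[0,\eps_0]$ and any $\sigma$-close initial data, problem \eqref{e:system}, \eqref{e:bc} has a solution on $[0,T]$. Every such solution satisfies
\begin{equation}\label{e:main}
(1+v^2)^3|f-\bar f|+|g-\bar g|+|\cE-\partial_x\bp|\le C\big(\sigma+\eps^{2/3}\big)
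\end{equation}
for all $x\in I$, $v,w\in\R$ and $t\in[0,T]$. If $\bp(\cdot,t)$ is a well for all $t\in[0,T]$, then $\eps^{2/3}$ can be replaced by $\eps$.
\end{theorem}

Together with Proposition~\ref{p:limit}a), this gives Gurevich's formula for a well that grows from zero.

\begin{corollary}
Let $F$ be Maxwellian, $g=0$, $b\ge n_0$ and $b(\cdot,0)=n_0$. Take $f(0)=F(v^2/2)$ and $\cE(0)=0$. Then on any bounded time interval
\[
\cE=\partial_x\bp+O(\eps^{2/3}),\qquad
\rho_f=n_0\Big(e^{\bp}\erfc\sqrt{\bp}+2\sqrt{\bp/\pi}\Big)+O(\eps^{2/3})
\]
uniformly, where $\partial_x^2\bp=N(\bp)-b$ and $\bp(\pm1,t)=0$.
\end{corollary}

The function \eqref{e:gurevich} is not an exponential on any interval $[0,\phi_0]$, because of the term $\phi^{3/2}$. So once the well has appeared, the limit does not obey a Boltzmann relation with any temperature.

\begin{remark}
The order $\eps$ is optimal unless $\bp$ is independent of $t$. Indeed, for $\chi\in C_c^1(-1,1)$ the continuity equation gives
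\[
\int\chi\,\big(\rho_f(t_2)-\rho_f(t_1)\big)\,dx=\frac1\eps\int_{t_1}^{t_2}\!\!\iint\chi'\,v\,(f-\bar f)\,dv\,dx\,dt .
\]
If the left-hand side of \eqref{e:main} is $o(\eps)$ along a sequence $\eps\to0$, we obtain $N(\bp(t_1))=N(\bp(t_2))$.
\end{remark}

\begin{remark}
Suppose that $b$ and the initial data are invariant under $(x,v,w)\mapsto(-x,-v,-w)$. For solutions with this symmetry $\cE$, $j_f$ and $j_g$ are odd in $x$, and Amp\`ere's law follows from the Poisson equation. So in this case Theorem~\ref{t:main} is a statement about the usual Vlasov--Poisson system with grounded walls.
\end{remark}

\section{Scheme of proof}\label{s:scheme}

Let $\Delta$ be the size of the error in the field. The relative entropy of $f$ with respect to $\bar f$, together with the field energy, bounds $\Delta^2$. However, the motion of the well does work on the system at a rate proportional to $\Delta$. This gives only $\Delta^2\lesssim\int\Delta\,dt+o(1)$, which allows $\Delta\sim t$. We therefore use another term of the entropy balance, the total entropy $B$ carried away through the walls. Let $M$ be the total charge of the holes. Up to small terms and terms that Gronwall's inequality can absorb, we prove three estimates:
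\[
B\lesssim\int\Delta\,dt,\qquad\qquad \Delta\lesssim M,\qquad\qquad M\le\eta\Delta+C_\eta B\quad\text{for any }\eta>0 .
\]
Together they give $\Delta\lesssim\int\Delta\,dt$, as required.

The first estimate is the entropy balance for injection boundary conditions, cf.\ \cite{BD}.

The second estimate says that the passing electrons cannot sustain a field on their own. Since they leave the slab, the linearized problem is an equation with delay, as in \cite{Ba,GHM}. In place of a smallness condition we use compactness and a uniqueness theorem, a method familiar from control theory \cite{BLR}. The uniqueness theorem holds for every nonnegative potential.

The third estimate is the main point. We do not follow the trapped electrons and only count the phase volume of those that are captured. Volume counts of this kind are used in the theory of separatrix crossing to handle thin layers with complicated dynamics \cite{Ne,NO}. The holes that matter come from electrons emitted with energy $\sim\Delta$. In one crossing time these electrons fill an area $O(\Delta)$, so they add at most $O(\Delta^2)$ to $M$. On the other hand, a fluctuation that stops such an electron also changes the energy of the faster electrons that cross the slab at the same time. They leave the slab and carry away entropy $\gtrsim\Delta^2$. Thus the charge captured in each such event is bounded by the entropy lost in it, however many events there are.

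\section{Plan of the rest of the paper}\label{s:plan}

In Section~\ref{s:lemmas} the three estimates are stated as lemmas, and Theorem~\ref{t:main} is deduced from them. Section~\ref{s:pointwise} contains pointwise bounds used throughout. The entropy lemma is proved in Section~\ref{s:entropy}. In Section~\ref{s:linear} we pass to a linear system with frozen potential and prove the uniqueness theorem for it. The lemmas on the field and on the holes are proved in Sections~\ref{s:field} and~\ref{s:holes}. Existence of solutions is treated in Appendix~\ref{a:existence}.

\section{Entropy flux, field and holes}\label{s:lemmas}

Consider a solution with $\sigma$-close data, defined on $[0,T]$ or on a shorter interval starting at $0$. All constants below depend only on $F$, $b$, $T$, $R_0$ and the limit solution, unless stated otherwise. We assume $\eps\le1$ and use the fast time $s=t/\eps$ along with $t$.

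Each electron trajectory starts either at a wall or at $t=0$. Define its \emph{label} $e\ge0$ as the value of $v^2/2$ at the starting point in the first case, and as the value of $e_0$ in the second. Then $e$ is constant along trajectories, and $f=F(e)$. Denote
\[
u=f-\bar f=F(e)-F(H_+),\qquad E=\cE-\partial_x\bp .
\]
Put $\omega=\eps$ if $\bp(\cdot,t)$ is a well for all $t\in[0,T]$, and $\omega=\eps^{2/3}$ otherwise. Set
\[
\theta=\sigma+\omega,\qquad X(t)=\max_{I\times[0,t]}|E|,\qquad \Delta(t)=X(t)+\theta,\qquad
M(t)=\sup_{t'\le t}\iint_{H<0}|u(t')|\,dx\,dv .
\]
Define the entropy density
\begin{equation}\label{e:G}
G(e,H)=\int_{H_+}^{e}(h-H)\,|F'(h)|\,dh\ \ge0,
\end{equation}
its outgoing flux $\cD$, and the total flux $B$:
\[
\cD(s)=\sum_\pm\int_{\pm v>0}G\big|_{x=\pm1}\,|v|\,dv,\qquad B(t)=\int_0^{t/\eps}\cD(s)\,ds .
\]

\begin{lemma}[On the entropy flux]\label{l:entropy}
If $\Delta(t)\le1$, then
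\[
B(t)\le C\Big(\sigma+\int_0^t\Delta\,dt'\Big).
\]
\end{lemma}

\begin{lemma}[On the field]\label{l:field}
There exist $C_2,\delta>0$ such that if $\Delta(t)\le\delta$, then
\[
X(t)\le C_2\Big(\theta+M(t)+\int_0^tX\,dt'\Big).
\]
\end{lemma}

\begin{lemma}[On the holes]\label{l:holes}
For any $\eta>0$ there exist $C_\eta,\delta>0$ such that if $\Delta(t)\le\delta$, then
\[
M(t)\le\eta\,\Delta(t)+C_\eta\big(\theta+B(t)\big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $\eta=1/(2C_2)$, and take $\delta\le1$ small enough for Lemmas~\ref{l:field} and~\ref{l:holes}. While $\Delta(t)\le\delta$, the three lemmas give
\[
\Delta(t)\le\tfrac12\Delta(t)+C\Big(\theta+\int_0^t\Delta\,dt'\Big).
\]
By Gronwall's inequality $\Delta(t)\le C'\theta$. The function $\Delta$ is continuous and $\Delta(0)\le2\theta$. Choose $\eps_0$ so small that $\max(C',2)\,\theta<\delta$. Then $\Delta$ never reaches $\delta$, and $\Delta\le C'\theta$ wherever the solution is defined. This is the required bound on the field. The bounds on $f$ and $g$ follow from Lemmas~\ref{l:labels} and~\ref{l:ions} below. Existence on $[0,T]$ is deduced from this a priori bound in Appendix~\ref{a:existence}.
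\end{proof}

\section{Analysis of the perturbed system}\label{s:pointwise}

Along electron trajectories we have
\begin{equation}\label{e:char}
\frac{dx}{ds}=v,\qquad \frac{dv}{ds}=\partial_x\bp+E,\qquad \frac{dH}{ds}=vE-\eps\,\partial_t\bp .
\end{equation}
The derivatives $\partial_t\bp$ and $\partial_t\partial_x\bp$ are bounded. The flow preserves area, and the flux of area through a wall is $|v|\,dv\,ds=dH\,ds$.

For $d>0$ denote by $\mathcal T_d$ the compact set of times $t\in[0,T]$ with $\max\bp(\cdot,t)\ge d$. By condition $W$, the function $\bp/(1-x^2)$ extends to a continuous positive function on $I\times\mathcal T_d$. Hence
\begin{equation}\label{e:lower}
\bp(x,t)\ge c_d(1-x^2)\qquad\text{for }t\in\mathcal T_d,
\end{equation}
with some $c_d>0$. In the case $\omega=\eps$ we have $\mathcal T_d=[0,T]$ for some $d$.

\begin{lemma}\label{l:labels}
There is $C_1$ such that if $\Delta=\Delta(t)\le1$, then at all times up to $t$
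\[
|e-H_+|\le C_1\Delta,\qquad |u|\le C\Delta\,(1+v^2)^{-3}.
\]
\end{lemma}

\begin{proof}
Consider an arc of a trajectory on which $H>\omega$. As $\bp\ge0$, we have $|v|>\sqrt{2\omega}$ on this arc. So $x$ is monotone and $\int|v|\,ds\le2$. The arc lasts a fast time at most $C\omega/\eps$. For $\omega=\eps^{2/3}$ this follows from $|v|>\sqrt{2\omega}$. For $\omega=\eps$ it follows from $|v|\ge\sqrt{2\bp}$ and \eqref{e:lower}. By \eqref{e:char}, the variation of $H$ on the arc is at most $2X+C\omega\le C\Delta$.

Now follow a trajectory from its start to the current point. If $H>\omega$ all the way, then $H$ changes by at most $C\Delta$. Otherwise, apply the previous estimate to the first and the last arcs with $H>\omega$. It shows that both the initial and the current values of $H_+$ lie in $[0,\omega+C\Delta]$. In either case $H_+$ changes by $O(\Delta)$. At the start we have $|e-H_+|\le\sigma$. This proves the first estimate. The second follows from it and the bound on $F'$.
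\end{proof}

\begin{lemma}\label{l:ions}
If $\Delta(t)\le1$, then at all times up to $t$
\begin{equation}\label{e:ions}
|g-\bar g|+|\rho_g-\rho_{\bar g}|\le C\Big(\sigma+\int_0^tX\,dt'\Big),
\end{equation}
and
\begin{equation}\label{e:E}
\partial_xE=\int u\,dv-(\rho_g-\rho_{\bar g}),\qquad
\partial_sE=-\int vu\,dv+\eps r,\qquad |r|\le C .
\end{equation}
In particular, $E$ is Lipschitz in $(x,s)$ with constant $C\Delta(t)$.
\end{lemma}

\begin{proof}
The function $g$ is constant along ion trajectories of \eqref{e:system}. The function $\bar g$ is Lipschitz and constant along the trajectories of the limit system, where the force differs by $E$. So along a trajectory of \eqref{e:system} it changes at a rate at most $C|E|$. At the start of the trajectory $|g-\bar g|\le\sigma$. The force is bounded, so $g$ vanishes for $|w|>C$. This gives \eqref{e:ions}.

Equations \eqref{e:E} follow from \eqref{e:system} and \eqref{e:limit}, since $\rho_{\bar f}=N(\bp)$ and $j_{\bar f}=0$. Here $r=j_g-\partial_t\beta-\partial_t\partial_x\bp$. The last statement follows from Lemma~\ref{l:labels} and $\eps\le\Delta$.
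\end{proof}

\section{Entropy flux: proof}\label{s:entropy}

\begin{proof}[Proof of Lemma~\ref{l:entropy}]
Differentiating \eqref{e:G} separately for $H>0$ and $H<0$, we get $\partial_HG=F(e)-F(H_+)=u$ in both cases. Hence along trajectories
\[
\frac{dG}{ds}=u\,(vE-\eps\,\partial_t\bp).
\]
On the incoming part of the boundary $e=H$ and $G=0$. Set
\[
\mathcal F=\iint G\,dx\,dv+\frac12\int E^2\,dx\ \ge0 .
\]
The integrals converge by Lemma~\ref{l:labels}. Using preservation of area and the second equation in \eqref{e:E}, we obtain
\[
\frac{d\mathcal F}{ds}+\cD
=\iint u\,(vE-\eps\,\partial_t\bp)\,dx\,dv+\int E\Big(-\int vu\,dv+\eps r\Big)dx .
\]
The terms with $vuE$ cancel, and the remaining terms are at most $C\eps\Delta$. At $t=0$ we have $G\le C\sigma(1+v^2)^{-3}$ and $|E|\le\sigma$, so $\mathcal F\le C\sigma$. It remains to integrate over $s$.
\end{proof}

\section{Linear system with frozen potential}\label{s:linear}

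\subsection{Transition to the linear system}
Fix $\Phi\in C^2(I)$ with $\Phi\ge0$ and $\Phi(\pm1)=0$. In this section $h=v^2/2-\Phi(x)$. For $h>0$ put
\[
\tau_h(x)=\int_{-1}^x\frac{dx'}{\sqrt{2(h+\Phi(x'))}} .
\]
For a bounded continuous function $Z(x,s)$ define, on the set $h>0$,
\begin{equation}\label{e:Y}
Y[Z](x,v,s)=-\int_{-\operatorname{sgn}v}^{\,x}Z\big(x',\,s-|\tau_h(x)-\tau_h(x')|\big)\,dx' .
\end{equation}
This is the solution of
\begin{equation}\label{e:Yeq}
(\partial_s+v\,\partial_x+\Phi'\,\partial_v)Y=-vZ
\end{equation}
that vanishes for incoming velocities. It is continuous, and $|Y[Z]|\le2\sup|Z|$.

Consider a sequence of solutions with parameters $\eps_n,\sigma_n$. Take $S\ge0$ and times $t_n\to t_*$ and $t_n'\ge t_n+\eps_nS$. Denote by $\Delta_n$ the value of $\Delta(t'_n)$ for the $n$th solution, and suppose that
\begin{equation}\label{e:sequence}
\Delta_n\to0,\qquad \theta_n/\Delta_n\to0 .
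\end{equation}
For $s\le S$ set
\[
Z_n(x,s)=\frac{E}{\Delta_n}\bigg|_{t=t_n+\eps_ns},\qquad
y_n(x,v,s)=\frac{e-H}{\Delta_n}\bigg|_{t=t_n+\eps_ns}.
\]
If $t_n+\eps_ns<0$, we put $Z_n=y_n=0$. Take $\Phi=\bp(\cdot,t_*)$.

\begin{lemma}\label{l:rescale}
Along a subsequence, $Z_n$ converges locally uniformly on $I\times(-\infty,S]$ to a Lipschitz function $Z$ with $|Z|\le1$. Moreover, $y_n\to Y[Z]$ at every point with $h>0$, including the points with $x=\pm1$.
\end{lemma}

\begin{proof}
We have $|Z_n|\le1$. By Lemma~\ref{l:ions} the functions $Z_n$ are uniformly Lipschitz, apart from a jump at $t=0$ of size at most $\sigma_n/\Delta_n\to0$. So the first claim follows from the Arzel\`a--Ascoli theorem.

Fix a point $(x,v,s)$ with $h>0$ and follow the trajectory through it backwards to its start. By Lemma~\ref{l:labels}, $H=h+o(1)$ along this arc. Hence $v$ keeps its sign, and the arc lasts a bounded fast time. We can use the position $x'$ as a parameter on it. The time of motion from $x'$ to $x$ tends to $|\tau_h(x)-\tau_h(x')|$, uniformly in $x'$. By \eqref{e:char},
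\[
d(e-H)=-E\,dx'+\eps_n\,\partial_t\bp\,ds .
\]
At the start of the arc $|e-H|\le\sigma_n$. Divide by $\Delta_n$ and use $(\eps_n+\sigma_n)/\Delta_n\to0$. This gives \eqref{e:Y}. If the arc starts at $t=0$, the missing part of the integral is accounted for by our convention $Z_n=0$ for $t<0$.
\end{proof}

\subsection{Uniqueness theorem}

\begin{lemma}\label{l:unique}
Let $Z$ be bounded and Lipschitz on $I\times(-\infty,0]$. Suppose that $Z$ and $Y=Y[Z]$ satisfy
\begin{equation}\label{e:linear}
\partial_xZ=\int_{h>0}F'(h)\,Y\,dv,\qquad \partial_sZ=-\int_{h>0}vF'(h)\,Y\,dv .
\end{equation}
Then $Z=0$.
\end{lemma}

\begin{proof}
The right-hand sides of \eqref{e:linear} are continuous. So $Z$ is $C^1$, and the equations hold up to the walls. Consider
\[
Q(s)=\frac12\iint_{h>0}|F'(h)|\,Y^2\,dx\,dv+\frac12\int Z^2\,dx .
\]
The set $h>0$ and the weight $|F'(h)|$ are invariant under the frozen flow. So \eqref{e:Yeq} and the second equation in \eqref{e:linear} give
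\begin{equation}\label{e:Q}
Q'(s)=-\frac12\sum_\pm\int_{\pm v>0}|F'(v^2/2)|\,Y(\pm1,v,s)^2\,|v|\,dv\le0 .
\end{equation}
The function $Q$ is bounded, so it has a limit $Q_\infty$ as $s\to-\infty$. It suffices to prove that $Q_\infty=0$.

Choose $s_k\to-\infty$ such that $Z(x,s+s_k)$ converges locally uniformly on $I\times\R$ to a function $Z^*$. By dominated convergence, $Z^*$ and $Y^*=Y[Z^*]$ satisfy \eqref{e:linear} for all $s\in\R$, and for this solution $Q\equiv Q_\infty$. By \eqref{e:Q}, $Y^*$ vanishes for outgoing velocities. Thus
\begin{equation}\label{e:Ywall}
Y^*(\pm1,v,s)=0\qquad\text{for all }v\ne0\text{ and all }s .
\end{equation}
The second equation in \eqref{e:linear} now shows that $Z^*(1,s)$ is constant.

Let us prove that $Z^*$ does not depend on $s$. Fix $a\in\R$ and put
\[
V(x,s)=Z^*(x,s+a)-Z^*(x,s),\qquad p(x)=\sup_s|V(x,s)| .
\]
Then $V$ solves \eqref{e:linear}, and both $V$ and $Y[V]$ vanish at $x=1$. Any point with $h>0$ is joined to the wall $x=1$, forwards or backwards in time, by a frozen trajectory on which the position is monotone. Integrating \eqref{e:Yeq} along it, we get
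\[
|Y[V](x,v,s)|\le\int_x^1p\,dx' .
\]
The first equation in \eqref{e:linear} gives $|\partial_xV|\le C\int_x^1p\,dx'$. Hence $p(x)\le2C\int_x^1p\,dx'$, and $p=0$ by Gronwall's inequality.

So $Z^*=Z^*(x)$. Put $\psi=\int_{-1}^xZ^*dx'$. By \eqref{e:Y} and \eqref{e:Ywall} we have $\psi(\pm1)=0$ and $Y^*=-\psi$. By \eqref{e:Nprime}, the first equation in \eqref{e:linear} becomes $\psi''=N'(\Phi)\psi$. As $N'>0$, we get $\psi=0$. Therefore $Q_\infty=0$.
\end{proof}

\section{Estimate of the field: proof}\label{s:field}

\begin{proof}[Proof of Lemma~\ref{l:field}]
Suppose the lemma is false. Then there are solutions and times $t'_n$ such that $\Delta_n=\Delta(t'_n)\to0$ and
\begin{equation}\label{e:contra}
\theta_n+M(t'_n)+\int_0^{t'_n}X\,dt=o\big(X(t'_n)\big).
\end{equation}
In particular, \eqref{e:sequence} holds and $X(t'_n)/\Delta_n\to1$. Choose $t_n\le t'_n$ with $\max|E(\cdot,t_n)|=X(t'_n)$. We may assume that $t_n$ converges. Apply Lemma~\ref{l:rescale} with $S=0$. The limit $Z$ satisfies $\max|Z(\cdot,0)|=1$.

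Let us divide \eqref{e:E} by $\Delta_n$ and pass to the limit, putting $u=0$ for $t<0$. By Lemma~\ref{l:labels}, the functions $u/\Delta_n$ are bounded by $C(1+v^2)^{-3}$. On the set $h>0$ they converge pointwise to $F'(h)\,Y[Z]$. On compact subsets of $\{h<0\}$ they tend to zero in $L^1$, because $M(t'_n)/\Delta_n\to0$. The set $h=0$ has measure zero. The term $(\rho_g-\rho_{\bar g})/\Delta_n$ tends to zero by \eqref{e:ions} and \eqref{e:contra}, and $\eps_nr/\Delta_n\to0$.

Thus $Z$ satisfies \eqref{e:linear}. If $-t_n/\eps_n$ has a finite limit $s_*$, then both sides of \eqref{e:linear} vanish for $s<s_*$, and no term appears at $s=s_*$ since $Z$ is Lipschitz. By Lemma~\ref{l:unique} we have $Z=0$, a contradiction.
\end{proof}

\section{Capture of holes: proof}\label{s:holes}

\subsection{One capture}
The next lemma shows that an electron with label $\sim\Delta$ cannot be stopped without a loss of entropy $\gtrsim\Delta^2$.

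\begin{lemma}\label{l:one}
For any $\kappa,d>0$ there exist $R,c,\delta>0$ with the following property. Suppose that $\Delta=\Delta(t)\le\delta$ and $\theta\le\delta\Delta$. Suppose that an electron with label $e\in[\kappa\Delta,C_1\Delta]$ enters the slab at a time $t_0\in\mathcal T_d$, $t_0\le t-\eps R$, and has not left it by the time $t_0+\eps R$. Then
\[
\int_{t_0/\eps}^{t_0/\eps+R}\cD(s)\,ds\ge c\,\Delta^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{e:lower} we can fix $R$ such that
\[
\int_{-1}^1\frac{dx}{\sqrt{2\bp(x,t_0)}}\le R-2\qquad\text{for all }t_0\in\mathcal T_d .
\]
Suppose that no $c,\delta$ work for this $R$. Then there is a sequence of solutions satisfying \eqref{e:sequence}, with entry times $t_n\to t_*\in\mathcal T_d$, for which the integral of $\cD$ is $o(\Delta_n^2)$. We may assume that the electrons enter through $x=-1$, as the other case is symmetric. Apply Lemma~\ref{l:rescale} with $S=R$. Now $\Phi=\bp(\cdot,t_*)$ is a well. So $\tau_h$ is also defined for $h=0$, and $\tau_h\to\tau_0$ uniformly as $h\to0$. Denote $T_0=\tau_0(1)\le R-2$. The function
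\[
\Lambda(h,s)=\int_{-1}^1Z\big(x,\,s+\tau_h(x)\big)\,dx
\]
is continuous for $h\ge0$, $s\in[0,1]$.

We first show that $\Lambda(0,0)\le-\kappa$. Count the fast time from the moment of entry. Our electrons start with velocities $\sqrt{2e}\to0$ and stay in the slab for $s\in[0,R]$. By \eqref{e:char}, their trajectories $(x_n,v_n)$ converge uniformly on $[0,R]$ to the solution of
\[
x''=\Phi'(x),\qquad x(0)=-1,\qquad x'(0)=0 .
\]
This solution has zero energy. It reaches $x=1$ at $s=T_0$ and turns back, because $\Phi'(1)<0$. Its velocity changes sign at $T_0$. So there are times $s_n\to T_0$ with $v_n(s_n)=0$. At these times $H=-\bp\le0$, while at the entry $H=e\ge\kappa\Delta_n$. By \eqref{e:char},
\[
\int_0^{s_n}v_n(s)\,Z_n(x_n(s),s)\,ds\le-\kappa+O(\eps_n/\Delta_n).
\]
In the limit the left-hand side becomes $\Lambda(0,0)$, which proves the claim.

By continuity there is $\nu\in(0,1)$ such that $\Lambda\le-\kappa/2$ on $[0,\nu]^2$. By \eqref{e:Y}, for $h\in(0,\nu]$ and $s\in[0,\nu]$ we have
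\[
Y[Z]\big(1,\sqrt{2h},\,s+\tau_h(1)\big)=-\Lambda(h,s)\ge\kappa/2,
\]
and here $s+\tau_h(1)\in[0,R]$. By Lemma~\ref{l:rescale} and \eqref{e:G}, at each outgoing boundary point
\[
G/\Delta_n^2\to\tfrac12|F'(h)|\,Y[Z]^2 .
\]
As $|v|\,dv=dh$ at the wall, Fatou's lemma gives
\[
\liminf_{n\to\infty}\ \Delta_n^{-2}\int_{t_n/\eps_n}^{t_n/\eps_n+R}\cD\,ds\ \ge\ \frac{\kappa^2\nu}{8}\int_0^\nu|F'(h)|\,dh>0 .
\]
This is a contradiction.
\end{proof}

\subsection{Total charge of the holes}

\begin{proof}[Proof of Lemma~\ref{l:holes}]
Write $\Delta=\Delta(t)$ and $B=B(t)$. Take $\kappa,d>0$, to be chosen later, and let $R,c,\delta\le1$ be such that Lemma~\ref{l:one} applies (only $\delta$ is required to be at most $1$). The constants $C$ in this proof do not depend on $\kappa$ and $d$. The region $H<0$ has bounded area, and in this region
\begin{equation}\label{e:trapped}
|u|\le Ke,\qquad e\le C_1\Delta
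\end{equation}
by Lemma~\ref{l:labels}. If $\theta>\delta\Delta$, then $M(t)\le C\Delta\le C\theta/\delta$, and there is nothing to prove. So assume $\theta\le\delta\Delta$.

Fix $t_1\le t$. Let $t_-$ be the last time in $[0,t_1]$ at which $\max\bp\le d$. If there is no such time, put $t_-=0$. In both cases $(t_-,t_1]\subset\mathcal T_d$. We split the electrons that have $H<0$ at the time $t_1$ into four groups and estimate the integral of $|u|$ over each group. The first group consists of the electrons with $e\le\kappa\Delta+\sigma$. In the other three groups $e>\kappa\Delta+\sigma$.

\emph{Group 1: small labels.} By \eqref{e:trapped} the contribution is at most $C(\kappa\Delta+\sigma)$.

\emph{Group 2: electrons that were in the slab at the time $t_-$.} By Lemma~\ref{l:labels}, at that time they had $H\le2C_1\Delta$. If $\max\bp(\cdot,t_-)\le d$, this region has area at most $C\sqrt{d+\Delta}$. Otherwise $t_-=0$, and $e>\sigma$ implies that initially $H>0$. The layer $0<H\le2C_1\Delta$ has area at most $C\sqrt\Delta$. Since area is preserved, the contribution is at most $C\Delta\sqrt{d+\Delta}$.

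\emph{Group 3: electrons that entered after both $t_-$ and $t_1-\eps R$.} The flux of area through each wall is $de\,ds$. So these electrons occupy an area at most $2C_1\Delta R$, and the contribution is at most $CR\Delta^2$.

\emph{Group 4: electrons that entered during $(t_-,\,t_1-\eps R]$.} Lemma~\ref{l:one} applies to each of them. Thus their fast entry times lie in the set
\[
\mathcal S=\Big\{s_0\in[0,\,t/\eps-R]:\ \int_{s_0}^{s_0+R}\cD\,ds\ge c\Delta^2\Big\}.
\]
By Fubini's theorem and Chebyshev's inequality, $|\mathcal S|\le RB/(c\Delta^2)$. These electrons occupy an area at most $2C_1\Delta|\mathcal S|$. By \eqref{e:trapped} the contribution is at most $C\Delta^2|\mathcal S|\le CRB/c$.

Adding the four estimates and taking the supremum over $t_1$, we obtain
\[
M(t)\le C\big(\kappa+\sqrt{d+\Delta}+R\Delta\big)\Delta+C\sigma+CRB/c .
\]
Choose $\kappa$ and $d$ so that $C(\kappa+\sqrt{2d})\le\eta/2$. This fixes $R$ and $c$. Then reduce $\delta$ so that $\delta\le d$ and $CR\delta\le\eta/2$. The lemma follows.
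\end{proof}

\appendix
\section{Existence of solutions}\label{a:existence}

\begin{proof}[Proof of Proposition~\ref{p:limit}]
For $n\in L^\infty(I)$ denote by $P[n]$ the solution of $\phi''=N(\phi)-n$, $\phi(\pm1)=0$. It exists and is unique, being the minimizer of a strictly convex coercive functional. The difference of two solutions satisfies $-\psi''+q\psi=n_1-n_2$, where $0\le q\le\sup N'$. Also $P[n_0]=0$. Hence
\begin{equation}\label{e:elliptic}
\|P[n_1]-P[n_2]\|_{W^{2,\infty}}\le C\|n_1-n_2\|_{L^\infty},\qquad
\|\partial_xP[n]\|_{L^\infty}\le C(1+\|n\|_{L^1}).
\end{equation}

Consider the ion equation on the whole plane with the force $-\partial_xP[(\rho_g+b)|_I]$, extended outside $I$ by its values at $x=\pm1$. We solve it by Picard iteration. Each iterate has the same mass and the same maximum as $\bar g_0$. By \eqref{e:elliptic} the forces are uniformly bounded on $[0,T]$. Hence so are the supports and the densities of the iterates. Then the forces are uniformly Lipschitz in $x$, and the iterates are uniformly Lipschitz. It follows that
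\[
\|g_{k+1}(t)-g_k(t)\|_{L^\infty}\le C\int_0^t\|g_k-g_{k-1}\|_{L^\infty}\,dt' .
\]
So the iterates converge to a Lipschitz solution $\bar g$ on $[0,T]$, for any $T$. Put $\bp=P[(\rho_{\bar g}+b)|_I]$.

As long as $\bp\ge0$, the force on the ions outside $I$ is zero or is directed away from $I$. Then no ions enter the slab, and the restriction of $\bar g$ to $I$ is a regular solution of \eqref{e:limit}. If $b\ge n_0$, then $-\partial_x^2\bp+q\bp=\rho_{\bar g}+b-n_0\ge0$ with bounded $q\ge0$. By the strong maximum principle and Hopf's lemma, $\bp(\cdot,t)$ is zero or a well. This proves a). Part b) holds because being a well is an open condition in the $C^1$ topology.
\end{proof}

\begin{proof}[Proof of existence in Theorem~\ref{t:main}]
Fix $\eps$ and put $L=\max|\partial_x\bp|+2$. Given a Lipschitz field $\cE$ on $I\times[0,T]$ with the prescribed initial value, truncate it to the range $[-L,L]$. Solve the two transport equations with the truncated field, and define a new field by integrating Amp\`ere's law in time.

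Velocities change by at most $LT/\eps$. So $\rho_f,j_f,\rho_g,j_g$ are bounded by a constant that does not depend on $\cE$. The new field satisfies the Poisson equation, by the continuity equations. Hence its Lipschitz constant is bounded by some $L'$ independent of $\cE$. Thus our map sends into itself the compact convex set of $L'$-Lipschitz fields with the given initial value.

The map is continuous in the uniform norm. Indeed, characteristics depend continuously on the field, and almost every backward characteristic either reaches $t=0$ inside the slab or first meets a wall at a positive time with nonzero velocity. Together with preservation of area, this shows that $j_f$ and $j_g$ depend continuously on $\cE$ in $L^1$. On a bounded set of Lipschitz functions, $L^1$ convergence implies uniform convergence.

By Schauder's theorem the map has a fixed point. It solves \eqref{e:system} until $|\cE|$ first reaches $L$. On this time interval the a priori bound of Section~\ref{s:lemmas} gives $|\cE-\partial_x\bp|\le1$. So $|\cE|$ never reaches $L$, and we have a solution on $[0,T]$. For symmetric data the same construction can be carried out among odd fields.
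\end{proof}

\end{document}
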